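# Exact crossover scaling of active interfaces with nonlinear elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without closure approximations, the steady-state roughness of a one-dimensional interface with anharmonic elasticity driven by Ornstein–Uhlenbeck noise. We prove matching upper and lower bounds on the band-averaged structure factor and on the width. They hold at every length scale, for all elastic constants, noise strengths, persistence times and system sizes, with constants that depend only on the degree of the nonlinearity. This establishes the crossover diagram proposed by Cámara, Kolton and Iguain, shows that their Hartree exponent is exact, and corrects their control parameter beyond the quartic case. We also obtain the exact crossover function between the Larkin and anharmonic Larkin regimes. For quartic elasticity it is an integral of a squared Airy function.

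## I. Introduction and Model

The roughness of a domain wall, a membrane or a tissue boundary results from a balance between random forces and elasticity. The Edwards–Wilkinson (EW) equation describes this balance when the forces have no memory and the elasticity is harmonic [1]. Active forces, however, persist for a finite time [2] and can stretch an interface beyond its harmonic range. The steady state is then neither Gaussian nor of Boltzmann form.

Cámara, Kolton and Iguain [3] introduced a minimal model of this situation. On a ring of length $L$ it reads

$$\partial_t h=\partial_x\phi(\partial_xh)+\eta,\qquad \phi(u)=c_2u+c_{2n}u^{2n-1},\tag{1}$$

with $c_2,c_{2n}>0$ and an integer $n\ge2$. The noise is centered and Gaussian, with

$$\langle\eta(x,t)\eta(x',t')\rangle=\kappa\,\delta(x-x')\,e^{-|t-t'|/\tau},\qquad \kappa=T/\tau .\tag{2}$$

We call $u=\partial_xh$ the slope, $\sigma=\phi(u)$ the stress, $a=\phi'(u)$ the local stiffness and $v=\partial_th$ the velocity. We also write $\psi=\phi^{-1}$ and $p=1/(2n-1)\le1/3$.

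For frozen noise, Eq. (1) is the anharmonic Larkin model (ALM) of Purrello, Iguain and Kolton [4]. They found its global exponent $\zeta=1+p/2$ and estimated the length at which it replaces the harmonic Larkin model (LM). Bernard, Iguain, Kolton and Rosso [5] recently derived its spectral exponent $\zeta_s=5/4+p/2$ for $c_2=0$, and traced it to the zeros of the stress. Their solution uses the fact that the frozen stress is an explicit Brownian bridge. Noise with power-law memory was studied by scaling arguments and simulations in Ref. [6].

At finite $\tau$ the stress depends on the whole history of the noise, and no explicit solution is known. Reference [3] proposed a sequence of LM, ALM and EW regimes on the basis of power counting, an uncontrolled Hartree closure, and simulations for $n=2$. Its structure factor is a piecewise power law that takes $\zeta_s$ as an input. Our objective is to derive the crossover diagram and the structure factor from Eq. (1) itself.

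## II. Summary of Main Results

Throughout, $c$ and $C$ denote positive constants that depend only on $n$. We write $X\asymp Y$ for $cY\le X\le CY$.

A segment of length $r$ collects a random force of order $\sqrt{\kappa r}$. Under this stress its stiffness is of order

$$\nu(r)=\max\{c_2,\;c_{2n}^{\,p}(\kappa r)^{(1-p)/2}\}.\tag{3}$$

Let $l_{\rm anh}$ be the length at which the two entries are equal, and define $l_\tau$ by $l_\tau^2=\tau\nu(l_\tau)$. Explicitly,

$$\frac{l_{\rm anh}}{\sqrt{c_2\tau}}=\Gamma^{-\frac1{n-1}},\qquad
\frac{l_\tau}{\sqrt{c_2\tau}}=\max(1,\Gamma)^{\frac1{3n-1}},\qquad
\Gamma=\frac{c_{2n}}{c_2^{(3n-1)/2}}\Big(\frac{T}{\sqrt\tau}\Big)^{n-1}.\tag{4}$$

To cover all system sizes at once, set

$$\xi=\min(L,l_\tau),\qquad \lambda=\min(\xi,l_{\rm anh}).$$

Let $h_k=L^{-1/2}\int e^{-ikx}h\,dx$ for nonzero $k\in(2\pi/L)\mathbb Z$, and let $S(k)=\langle|h_k|^2\rangle$ in the steady state. The squared width and the band-averaged structure factor are

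$$W^2=\frac1L\sum_kS(k),\qquad \bar S(q)=\frac1{qL}\sum_{q/\Lambda\le|k|\le\Lambda q}S(k).$$

**Theorem 1 (crossover diagram).** There is a band ratio $\Lambda$, depending only on $n$, such that for all positive $c_2,c_{2n},T,\tau,L$ and all $q\ge2\pi/L$,

$$\boxed{\;\bar S(q)\asymp\frac{\kappa\,\xi^2}{\nu(\xi)^2}\;\frac{1}{q^2\,(1+q\xi)^{3/2+p}\,(1+q\lambda)^{1/2-p}}\;}\tag{5}$$

Moreover,

$$W^2\asymp\min\Big\{\frac{\kappa L^3}{c_2^2},\;\Big(\frac{\kappa}{c_{2n}^2}\Big)^{p}L^{2+p},\;\frac{TL}{\nu(l_\tau)}\Big\},\qquad
\langle a\rangle\asymp\langle1/a\rangle^{-1}\asymp\nu(\xi).\tag{6}$$

Table I lists the regimes contained in these formulas. In a long interface the ALM window is absent for $\Gamma\le1$, and it widens without bound as $\Gamma\to\infty$.

**Table I.** The three regimes, with $W\sim L^\zeta$ and $\bar S\sim q^{-(1+2\zeta_s)}$.

| Regime | Wavevectors | Order of $\bar S(q)$ | $\zeta$ | $\zeta_s$ |
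|---|---|---|---|---|
| EW | $2\pi/L\le q\le1/\xi$ | $T\,\nu(l_\tau)^{-1}q^{-2}$ | $1/2$ | $1/2$ |
| ALM | $1/\xi\le q\le1/\lambda$ | $(\kappa/c_{2n}^2)^p\,\xi^{-1/2}q^{-7/2-p}$ | $1+p/2$ | $5/4+p/2$ |
| LM | $q\ge1/\lambda$ | $\kappa c_2^{-2}(\lambda/\xi)^{1/2}q^{-4}$ | $3/2$ | $3/2$ |

Below the scale $\xi$ we obtain exact asymptotics. With $Z$ a standard Gaussian variable, define

$$D(r)=\langle[u(r)-u(0)]^2\rangle,\qquad F_r(z)=\langle[\psi(z+\sqrt{\kappa r}\,Z)-\psi(z)]^2\rangle .$$

**Theorem 2 (crossover function).**

(a) The stress at a point has a continuous probability density $\rho\le C/\sqrt{\kappa\xi}$. If $l_{\rm anh}\le c\xi$, then $\rho(0)\asymp1/\sqrt{\kappa\xi}$. There is $\gamma=\gamma(n)>0$ such that, uniformly in all parameters and in $r\le\xi$,

$$D(r)=\big[1+O\big((r/\xi)^\gamma\big)\big]\int\rho(z)F_r(z)\,dz .\tag{7}$$

(b) Define

$$S_*(q)=\frac{\kappa\rho(0)}{\pi q^2}\int_0^\infty\frac{\mathcal A(y)^2\,dy}{q^2+\kappa^2y^4/4},\qquad
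\mathcal A(y)=\int_{-\infty}^\infty\cos[y\,\phi(u)]\,du .\tag{8}$$

Fix any smooth nonzero window $\chi\ge0$ with compact support in $(0,\infty)$. If $q\xi\to\infty$ and $l_{\rm anh}/\xi\to0$, with $ql_{\rm anh}$ arbitrary, then

$$\frac1L\sum_k\chi(|k|/q)\,S(k)=[1+o(1)]\int\frac{dk}{2\pi}\,\chi(|k|/q)\,S_*(k).\tag{9}$$

The proofs replace the Hartree equation by a closed loop of inequalities. In Sec. III, the mean compliance $\langle1/a\rangle$ bounds the mean square velocity. In Sec. IV, the mean square velocity bounds the compliance, because a slowly moving interface cannot keep its stress near zero.

## III. Linearized Active Interface

We first study the response of the steady state to a small change of the noise. It obeys a diffusion equation with the random coefficient $a(x,t)$. This representation, and the use of translation invariance to estimate it, come from the theory of equilibrium gradient interfaces [7,8]. Degenerate coefficients were treated in that setting in Refs. [9,10]. Here the bound $a\ge c_2$ is insufficient, because $c_2\ll\nu(l_\tau)$ at strong coupling.

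In this section we project Eq. (1) on the modes $0<|k|\le N$, so that all traces are finite. The Appendix shows that the resulting bounds, Eqs. (16)–(19), survive as $N\to\infty$. We write $(f,g)=\int fg\,dx$ and $\|f\|^2=(f,f)$. For a random variable, $\|X\|_j=\langle|X|^j\rangle^{1/j}$.

Let $P_t$ be the propagator from time $-t$ to time $0$ of the projected equation $\partial_sg=\partial_x(a\,\partial_xg)$. It is a contraction in $L^2$. The derivative of $h(\cdot,0)$ in the direction of an independent copy $\tilde\eta$ of the noise is

$$\tilde h=\int_0^\infty P_t\,\tilde\eta(-t)\,dt,\qquad \tilde u=\partial_x\tilde h .\tag{10}$$

For a differentiable Lipschitz functional $X$ of a Gaussian field, let $\tilde X$ be its derivative in the direction of an independent copy. We use the Gaussian Poincaré and Maurey–Pisier inequalities [11,12],

$$\operatorname{Var}X\le\langle\tilde X^2\rangle,\qquad \langle|X-\langle X\rangle|\rangle\le\frac\pi2\langle|\tilde X|\rangle .\tag{11}$$

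The compliance enters through

$$b=\langle1/a\rangle,\qquad R_I=\int_I\frac{dx}{a(x,0)},\qquad b_r=\frac1r\big\|R_{[0,r]}\big\|_{2+p}\ \ge b .$$

### A. Decay of the propagator

Let $(e_j)$ be an orthonormal basis of the retained modes, and put

$$g_j=P_te_j,\qquad \Phi(t)=\frac1L\sum_j\langle\|g_j\|^2\rangle,\qquad \mathcal E_t(x)=a(x,0)\sum_jg_j'(x)^2 .$$

By stationarity we may differentiate $\Phi$ at the final time instead of the initial time. Translation invariance then gives $\Phi'(t)=-2\langle\mathcal E_t(x)\rangle$ for every $x$.

If $\bar g_I$ is the mean of $g$ on an interval $I$, the Cauchy–Schwarz inequality gives

$$\int_I(g-\bar g_I)^2\le|I|\,R_I\int_Ia\,g'^2 .\tag{12}$$

Fix $s>0$. Cut the ring into consecutive intervals with $|I|R_I=s$, allowing a smaller value for the last one. Let $R=R_{[0,L]}$.

If $LR>s$, there are at most $2\sqrt{LR/s}$ intervals, because $\sum_I\sqrt{|I|R_I}\le\sqrt{LR}$. On each of them, $\sum_j|I|\,\bar g_{j,I}^{\,2}\le1$, since $P_t^*$ is a contraction. If $LR\le s$, there is one interval and the means vanish.

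In both cases, summing Eq. (12) over $I$ and $j$ and averaging yields

$$\Phi\le2\sqrt{b/s}+s|\Phi'|/2 .$$

The choice $s=16b/\Phi^2$ gives the Nash-type inequality $-\Phi'\ge\Phi^3/(16b)$. Hence

$$\Phi(t)\le\sqrt{8b/t}.\tag{13}$$

### B. Sum rules

Let $K=\langle u\sigma\rangle$. Stationarity of $\|h\|^2$, of $(h,\eta)$ and of the elastic energy gives, in that order,

$$K=\langle h\eta\rangle,\qquad \langle h\eta\rangle=\tau\langle\eta\,\partial_th\rangle,\qquad \langle\eta\,\partial_th\rangle=\langle(\partial_th)^2\rangle .\tag{14}$$

Stationarity of $\|\tilde h\|^2$ gives $\langle a\tilde u^2\rangle=\langle\tilde h\tilde\eta\rangle$. We evaluate $\langle h\eta\rangle$ by Gaussian integration by parts, and $\langle\tilde h\tilde\eta\rangle$ from Eq. (10). The results coincide:

$$K=\langle a\tilde u^2\rangle=\frac\kappa L\int_0^\infty e^{-t/\tau}\langle\operatorname{Tr}P_t\rangle\,dt .\tag{15}$$

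Splitting $P_t$ at time $-t/2$ and applying Cauchy–Schwarz gives $\langle\operatorname{Tr}P_t\rangle\le L\,\Phi(t/2)$. The full velocity $v$ also includes the center-of-mass velocity, whose variance is $\kappa/L$. Equations (13)–(15) therefore imply

$$\frac\kappa L\le\langle v^2\rangle\le\frac\kappa L+\frac K\tau,\qquad K\le4\kappa\sqrt{\pi\tau b}.\tag{16}$$

Equation (15) also forces the stress to visit the neighborhood of zero. Take a smooth odd function $\chi$, equal to $\pm1$ outside $[-1,1]$, with $0\le\chi'\le2$. The variable $X=\chi(\sigma/\epsilon)$ has mean zero by the symmetry $h\to-h$, and $\tilde X=\chi'(\sigma/\epsilon)\,a\tilde u/\epsilon$. The second inequality in Eq. (11) and Cauchy–Schwarz give

$$\mathbb P(|\sigma|>\epsilon)\le\frac\pi\epsilon\Big(K\,\big\langle a\,\mathbf 1_{|\sigma|\le\epsilon}\big\rangle\Big)^{1/2}.\tag{17}$$

### C. Structure factor

**Proposition 3.** For every mode $k$ and every $q\ge2\pi/L$,

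$$S(k)\ge\frac{c\,T}{\langle a\rangle k^2\,(1+\tau\langle a\rangle k^2)^2},\tag{18}$$

$$\frac1{qL}\sum_{q\le|k|\le2q}S(k)\le\frac{C\,T\,b_{\pi/q}}{q^2}.\tag{19}$$

*Proof of Eq. (18).* Let $f=\sqrt{2/L}\cos kx$ and $G(t)=\langle(f,P_tf)\rangle$. The solution $g$ of the linearized equation started from $f$ satisfies

$$\frac d{ds}\|g-2f\|^2=-2\int a\,g'(g'-2f')\le2\int af'^2 .$$

Thus $(2-G)^2\le\langle\|P_tf-2f\|^2\rangle\le1+2\langle a\rangle k^2t$. It follows that $G(t)\ge1/2$ for $t\le t_1=1/(2\langle a\rangle k^2)$.

Write $\tau\partial_t\eta=-\eta+\eta_0$, where $\eta_0$ is white noise of strength $2T$. The variable $X=\int_{-t_1}^0(f,\eta_0)\,ds$ has variance $2Tt_1$. Gaussian integration by parts gives

$$\langle X\,(f,h)\rangle=2T\int_0^{t_1}G(t)\big(1-e^{-(t_1-t)/\tau}\big)dt\ge c\,Tt_1\min(1,t_1/\tau).$$

Since $S(k)=\langle(f,h)^2\rangle$, Cauchy–Schwarz proves Eq. (18).

*Proof of Eq. (19).* Let $r=\pi/q$, $I=[0,r]$ and $f=r^{-1/2}(\mathbf 1_{[0,r/2]}-\mathbf 1_{[r/2,r]})$. The time correlation in Eq. (2) integrates to $2T$, so Eqs. (10) and (11) give

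$$\langle(f,h)^2\rangle\le2T\int_0^\infty\langle\|P_t^*f\|^2\rangle\,dt .$$

By contractivity and Eq. (12),

$$\|P_t^*f\|^2=\sum_j(f,g_j)^2\le\min\Big(1,\;rR_I\int_I\mathcal E_t\Big).$$

Put $\alpha=(2+p)/(3+p)>2/3$. Using $\min(1,y)\le y^\alpha$ and Hölder's inequality with exponents $3+p$ and $1/\alpha$, we get

$$\langle\|P_t^*f\|^2\rangle\le\big(r^3b_r|\Phi'(t)|\big)^\alpha .$$

Let $t_0=b_rr^2$. Jensen's inequality and Eq. (13) give

$$\int_t^{2t}\langle\|P_s^*f\|^2\rangle\,ds\le t^{1-\alpha}\big(r^3b_r\Phi(t)\big)^\alpha\le C\,t\,(t_0/t)^{3\alpha/2}.$$

Because $3\alpha/2>1$, the sum over $t=t_0,2t_0,4t_0,\dots$ is at most $Ct_0$. Times below $t_0$ contribute at most $t_0$. Hence

$$\sum_k|f_k|^2S(k)=\langle(f,h)^2\rangle\le CTb_rr^2 .$$

Finally, $|f_k|^2=16\sin^4(kr/4)/(Lrk^2)\ge cr/L$ for $q\le|k|\le2q$. ∎

## IV. Nonlinear Roughening and Crossovers

We now work without a mode cutoff. Integrating Eq. (1) in space at a fixed time gives

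$$\sigma(x)=\sigma(0)+\sqrt\kappa\,B(x)+\int_0^xv\,dx',\qquad 0\le x\le L,\tag{20}$$

where $B=-\kappa^{-1/2}\int_0^x\eta$ is a standard Brownian motion.

Both $\sigma(0)$ and $v$ depend on the entire path $B$, so Itô calculus cannot be applied to $\sigma$. Instead we use estimates on $B$ that hold simultaneously at all levels. This idea goes back to the work of Bass and Burdzy on local times along Hölder curves [13]. The versions proved here require only a bound on $\langle v^2\rangle$.

Since $|u|\le\min\{|\sigma|/c_2,(|\sigma|/c_{2n})^p\}$, the stiffness satisfies

$$\nu(\sigma^2/\kappa)\le\sigma/u\le a\le2n\,\nu(\sigma^2/\kappa).\tag{21}$$

The interface is therefore soft only where the stress is small.

### A. Compliance of the soft regions

**Lemma 4.** Suppose Eq. (20) holds on $[0,1]$ with $\kappa=1$ and $\langle\int_0^1v^2\rangle\le1$. Then, with no independence assumption,

$$\Big\|\int_0^1|\sigma|^{p-1}dx\Big\|_{2+p}\le C .$$

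*Proof.* Let $\Omega(s)$ be the length of $\{x\in[0,1]:|\sigma(x)|\le s\}$, and let $Q^2=1+\int_0^1v^2$. Fix $\epsilon\le1/2$. Set $J=8/p$, which is an integer, and $M=\epsilon^{-1/J}$.

Let $\Xi\ge1$ be the smallest number with the following property: on every interval $I\subset[0,1]$ with $|I|\ge\epsilon^2/2$, the oscillation of $B$ and its local time at every level are at most $\Xi\sqrt{|I|}$. On a unit interval, the oscillation and the maximal local time have all moments [14]. Each $I$ is covered by two dyadic intervals of comparable length, taken from a family of size $O(\epsilon^{-2})$. Brownian scaling therefore gives

$$\langle\Xi^j\rangle\le C_j\,\epsilon^{-2}\quad\text{for every }j.\tag{22}$$

For $\epsilon\le s\le1/(QM)$, divide $[0,1]$ into equal cells of length $\delta\in[(Ms)^2/2,(Ms)^2]$. Two kinds of cell can contribute to $\Omega(s)$.

- A cell with $\int|v|>s$ has $\int v^2>s^2/\delta$. Such cells have total length at most $Q^2\delta^2/s^2\le QM^3s$.
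- Any other cell that meets $\{|\sigma|\le s\}$ lies inside $\{|\sigma|\le s'\}$, where $s'=3\Xi Ms$. There are at most $\Omega(s')/\delta$ of them. In each, $|\sigma|\le s$ confines $B$ to a window of width $4s$, so each contributes at most $4s\Xi\sqrt\delta$.

Adding the two contributions,

$$\frac{\Omega(s)}s\le17\,\Xi^2\,\frac{\Omega(s')}{s'}+QM^3 .$$

Iterate from $s=\epsilon$. After at most $J$ steps $s$ exceeds $1/(QM)$, where trivially $\Omega(s)/s\le QM$. Thus

$$\Omega(\epsilon)\le(J+1)(17\,\Xi^2)^J\,Q\,\epsilon^{1-3/J}.$$

Let $\vartheta=1-4/J=1-p/2$, and note that $\vartheta(2+p)<2$. Hölder's inequality, with $\langle Q^2\rangle\le2$ and a large $j$ in Eq. (22), gives $\|\Omega(\epsilon)\|_{\vartheta(2+p)}\le C\epsilon^\vartheta$. Since $\Omega\le\Omega^\vartheta$, we obtain $\|\Omega(\epsilon)\|_{2+p}\le C\epsilon^{\vartheta^2}$.

The lemma now follows from $\vartheta^2>1-p$ and

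$$\int_0^1|\sigma|^{p-1}dx\le2+2\sum_{i\ge1}2^{i(1-p)}\,\Omega(2^{-i}).\qquad∎$$

### B. Self-consistent inequality

Define $r_*=\kappa/\langle v^2\rangle$, which is at most $L$ by Eq. (16). For $r\le r_*$, rescale $x$ by $r$ and $\sigma$ by $\sqrt{\kappa r}$. Lemma 4 then applies, and Eq. (21) gives

$$b\le b_r\le C/\nu(r).$$

Inserting the case $r=r_*$ in Eq. (16) closes the loop:

$$\frac1{r_*}\le\frac1L+\frac C{\sqrt{\tau\,\nu(r_*)}} .\tag{23}$$

If $r_*\le l_\tau$, then $\nu(r_*)\ge\nu(l_\tau)(r_*/l_\tau)^{1/2}$, so $1\le r_*/L+C(r_*/l_\tau)^{3/4}$. In every case, therefore, $r_*\ge c\,\xi$. For $r\ge r_*$ the triangle inequality gives $b_r\le2b_{r_*}$. We conclude that

$$b\le b_r\le C/\nu(\xi)\qquad\text{for }\xi\le r\le L .$$

Next we show that $K\le C\kappa\xi/\nu(\xi)$. For $L\ge l_\tau$ this follows from Eq. (16).

For $L<l_\tau$, let $\beta$ be the zero-mean primitive of the noise with its spatial mean removed. It has $\langle\beta^2\rangle=\kappa L/12$. With $U^2=\langle u^2\rangle$, Jensen's inequality and Eq. (14) give

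$$U\phi(U)\le K=-\langle u\beta\rangle\le U\sqrt{\kappa L}.$$

Hence $U\le\psi(\sqrt{\kappa L})\le\sqrt{\kappa L}/\nu(L)$, and $K\le\kappa L/\nu(L)$.

**Reduced units.** For the rest of this section we measure $x$ in units of $\xi$, $\sigma$ in units of $\sqrt{\kappa\xi}$, $u$ in units of $\sqrt{\kappa\xi}/\nu(\xi)$, and $v$ in units of $\sqrt{\kappa/\xi}$. Then

$$\kappa=\xi=1,\qquad \max(c_2,c_{2n})=1,\qquad c_2=\lambda^{(1-p)/2}.$$

In these units $u^2\le1+u\sigma$, $|\sigma|\le2+u\sigma$ and $a\le2n(1+|\sigma|)$. The preceding bounds therefore give

$$\langle v^2\rangle,\ K,\ \langle u^2\rangle,\ \langle|\sigma|\rangle,\ \langle a\rangle,\ b\ \le C,\qquad b_r\le C\quad(1\le r\le L).\tag{24}$$

Since $\langle a\rangle\langle1/a\rangle\ge1$, this proves the second statement in Eq. (6).

### C. Distribution of the stress

We next show that a short stress increment is nearly independent of the stress itself, even when both are resolved at the same scale. Put

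$$r=\epsilon^2,\qquad \Delta=\sigma(r)-\sigma(0),\qquad Y=\frac{\sigma(0)-z}\epsilon,\qquad \mu_z(\epsilon)=\frac{\mathbb P(|\sigma-z|\le\epsilon)}\epsilon .$$

Call $H(y,w)$ *admissible* if it is bounded by 1, is 1-Lipschitz in each argument, and vanishes for $|y|\ge2$. Write $\bar H(y)=\langle H(y,Z)\rangle$.

**Lemma 5.** If $H$ is admissible and $\int\bar H\,dy=0$, then for all $z$ and all $\epsilon\le1$,

$$|\langle H(Y,\Delta/\epsilon)\rangle|\le C\epsilon\,\big[\epsilon^{1/25}\mu_z(\epsilon^{9/10})+\epsilon^{2/5}\big].\tag{25}$$

*Proof.* We may assume that $\epsilon$ is small. Set $M=\epsilon^{-1/10}$, $m=\lfloor M^{19/10}\rfloor$ and $\hat B(x)=B(rx)/\epsilon$. For deterministic $y$, define

$$\Sigma(y)=\int_0^mH\big(y+\hat B(x),\,\hat B(x+1)-\hat B(x)\big)\,dx .$$

We first show that $\|\Sigma(y)\|_j\le C_j\,m^{1/4}$ for every $j$. Split $H=\bar H+(H-\bar H)$.

- Since $\int\bar H=0$, we can write $\bar H=\Psi''/2$, with $\Psi$ bounded and $\Psi'$ supported in $[-2,2]$. By Itô's formula, the first part of $\Sigma$ is a bounded term plus a martingale. Its quadratic variation is at most $C$ times the time spent by $y+\hat B$ in $[-2,2]$.
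- In the second part write $x=x_0+i$, with $x_0\in[0,1)$ and integer $i$. For each $x_0$ the sum over $i$ is a martingale. Its increments are bounded by 2 and vanish unless $y+\hat B(x_0+i)\in[-2,2]$.

From any starting point, both the occupation time and the number of visits have mean at most $C\sqrt m$. By the Markov property their $j$th moments are at most $j!\,(C\sqrt m)^j$. The Burkholder–Davis–Gundy inequalities give the claimed bound on $\Sigma$.

The function $\Sigma$ is $m$-Lipschitz. Also $m^{1/4}\le M^{19/40}$ and $\sqrt m\le M^{19/20}$. Markov's inequality and a union bound on a grid of spacing $1/m$ show that

$$\sup_{|y|\le M}|\Sigma(y)|\le M^{1/2},\qquad \sup_{[0,m+1]}|\hat B|\le M/2,\tag{26}$$

except on an event of probability at most $C\epsilon^2$. Because this estimate is uniform in $y$, it may be used at the random point $y=Y$.

By translation invariance,

$$\langle H(Y,\Delta/\epsilon)\rangle=\Big\langle\frac1m\int_0^mH\Big(\frac{\sigma(rx)-z}\epsilon,\frac{\sigma(rx+r)-\sigma(rx)}\epsilon\Big)dx\Big\rangle .$$

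The velocity term in Eq. (20) shifts each argument by at most

$$\omega=\frac1\epsilon\int_0^{(m+1)r}|v|,\qquad \|\omega\|_2\le Cm\epsilon .$$

Suppose that Eq. (26) holds and $\omega\le1$. If $|Y|>M$, the integrand vanishes. If $|Y|\le M$, its spatial average is at most $CM^{-7/5}+2\omega$ in absolute value. With $\Pi=\mathbb P(|Y|\le M)$, this gives

$$|\langle H\rangle|\le C\big(M^{-7/5}\Pi+m\epsilon\sqrt\Pi+m^2\epsilon^2\big)\le C\big(M^{-7/5}\Pi+M^{26/5}\epsilon^2\big).$$

Substituting $\Pi=M\epsilon\,\mu_z(M\epsilon)$ proves Eq. (25). ∎

The lemma has three consequences.

**Bounded density.** Let $\theta(y)=\max(0,1-|y|)$ and $\rho_\epsilon(z)=\langle\theta(Y)\rangle/\epsilon$. Taking $H=\theta(y)-\theta(y/2)/2$ gives

$$|\rho_\epsilon(z)-\rho_{2\epsilon}(z)|\le C\big[\epsilon^{1/25}\mu_z(\epsilon^{9/10})+\epsilon^{2/5}\big].\tag{27}$$

Also, $\mu_z(\epsilon)\le8\rho_{\epsilon'}(z)$ whenever $2\epsilon\le\epsilon'\le4\epsilon$. The numbers $A_i=1+\max_{j\le i}\sup_z\rho_{2^{-j}}(z)$ therefore obey

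$$A_i\le(1+C\,2^{-i/25})A_{i-1},\qquad A_0\le2 .$$

They are bounded, so $\mu_z\le C$. By Eq. (27), the stress has a density $\rho\le C$ with $|\rho-\rho_\epsilon|\le C\epsilon^{1/25}$. Since $\rho_\epsilon$ is $C/\epsilon$-Lipschitz,

$$|\rho(z)-\rho(z')|\le C|z-z'|^{1/26}.\tag{28}$$

**Factorization.** For any admissible $H$, apply the lemma to $(H-\bar H)/2$. With $Z$ independent of $\sigma$, this gives

$$|\langle H(Y,\Delta/\epsilon)\rangle-\langle H(Y,Z)\rangle|\le C\epsilon^{1+1/25}.\tag{29}$$

**Positivity at zero.** Suppose that $\mu_0(\epsilon)\le C[\rho(0)+\epsilon^\alpha]$ for all $\epsilon\le1$, with some $0\le\alpha<2/5$. Summing Eq. (27) over the scales $2^{-i}\epsilon$ gives the same bound with $\alpha$ replaced by $1/25+9\alpha/10$.

The bound holds for $\alpha=0$, and this iteration converges to $2/5$. After finitely many steps we thus have

$$\mu_0(\epsilon)\le C\big[\rho(0)+\epsilon^{3/8}\big].$$

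For the opposite inequality we use Eq. (17). If $\epsilon$ is small, its left side exceeds $1/2$, because $\rho\le C$. If also $\lambda\le\epsilon^2$, then $a\le C\epsilon^{1-p}$ on $\{|\sigma|\le\epsilon\}$. Hence

$$\mu_0(\epsilon)\ge c\,\epsilon^p .$$

Since $p\le1/3<3/8$, we can fix $\epsilon=\epsilon(n)$ so small that the two bounds force $\rho(0)\ge c$. Thus, for a constant $\lambda_0(n)\in(0,1)$,

$$\rho(0)\ge c\qquad\text{whenever }\lambda\le\lambda_0 .\tag{30}$$

### D. Slope increments

The function $\psi$ is odd, and concave on $z\ge0$. Equation (21) gives, for $z\ge0$,

$$\psi(z)\asymp z\psi'(z),\qquad \psi(z)\le z+z^p,\qquad \psi'(z)\le Cs\,\psi'(sz)\quad(s\ge1).$$

It also gives $\psi'(z)\le1$ for $z\ge1$, and $\psi'(z)\asymp(\sqrt\lambda+z)^{p-1}$ for $z\le2$. The last relation holds for all $z\ge0$ when $\lambda<1$.

Treating $|y|\le|z|/2$ and $|y|>|z|/2$ separately, one finds $|\psi(z+y)-\psi(z)|\asymp|y|\,\psi'(|z|+|y|)$. Averaging over $y=\sqrt r\,Z$ gives

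$$F_r(z)\asymp r\,\psi'(|z|+\sqrt r)^2.\tag{31}$$

Define

$$d(r)=r\,(r+\lambda)^{p-1/2}.$$

Let $r\le1$, so that $d(r)\ge cr$. Because $2p-2<-1$, we have $\int_{-1}^1F_r\,dz\asymp d(r)$, while $F_r\le Cr$ for $|z|\ge1$. It follows that

$$\int\rho F_r\,dz\asymp d(r).\tag{32}$$

The upper bound uses $\rho\le C$. For $\lambda\le\lambda_0$, the lower bound uses Eqs. (28) and (30). For $\lambda>\lambda_0$ we have $d(r)\asymp r$, and the lower bound follows because $|\sigma|\le C$ with probability at least $1/2$.

*Proof of Theorem 2(a).* It remains to prove Eq. (7). We must compare $\langle[\psi(\sigma+\Delta)-\psi(\sigma)]^2\rangle$ with the same average for $\Delta$ replaced by $\epsilon Z$, where $\sigma=\sigma(0)$. We may assume that $\epsilon=\sqrt r$ is small. Now set $M=\epsilon^{-1/200}$. Steps 1–3 below apply to both averages.

1. *Smoothing.* Replace $\psi$ by the function $\psi_1$ that interpolates it linearly on $[-\epsilon/M,\epsilon/M]$. The variables $\sigma(0)$, $\sigma(r)$ and $\sigma+\epsilon Z$ have bounded densities. For each of them the mean square change is at most $C\epsilon\,\psi(\epsilon)^2/M\le Cd(r)/M$.

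2. *Large increments.* On $\{|\Delta|>M\epsilon\}$, the squared difference is at most $4\psi(|\Delta|)^2\le C\epsilon^{2p-2}\Delta^2$. The velocity part of $\Delta$ has mean square at most $C\epsilon^4$, and the Brownian part has Gaussian tails. Hence $\langle\Delta^2\mathbf 1_{|\Delta|>M\epsilon}\rangle\le C\epsilon^4$, and this event contributes at most $C\epsilon^{2+2p}$.

3. *Large stresses.* On $\{|\sigma|>M-1,\ |\Delta|\le M\epsilon\}$, the squared difference is at most $\Delta^2$. This event has probability at most $C/M$, so it contributes at most $C\epsilon^2M^{-1/2}$.

4. *The remaining range.* Let $\chi$ be a Lipschitz cutoff equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. For integers $|j|\le M/\epsilon$, apply Eq. (29) at $z=\epsilon j$ to
$$H_j(y,w)=\theta(y)\,\chi(w/M)\,\big[\psi_1(\epsilon(j+y+w))-\psi_1(\epsilon(j+y))\big]^2 .$$
The weights $\theta(\sigma/\epsilon-j)$ sum to one on $|\sigma|\le M-1$. On the range of arguments involved, $\psi_1'\le CM^2s_j$, where $s_j=\psi'(\epsilon(|j|+1))$. So $H_j$ and its Lipschitz constant are at most $CM^6\epsilon^2s_j^2$. The total error is at most
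$$CM^6\epsilon^{1/25}\sum_j\epsilon^3s_j^2\le CM^7\epsilon^{1/25}d(r)=Cd(r)/M .$$

Combining these steps with the triangle inequality in $L^2$ and Eq. (32) gives a relative error $O(M^{-1/2}+\epsilon^{2p})$. This is Eq. (7). ∎

In particular, there is a constant $r_0(n)\le1$ such that

$$D(r)\asymp d(r)\quad(r\le r_0),\qquad D(r)\le Cd(r)\quad(r>0).\tag{33}$$

For $r>r_0$, the second bound follows from $D\le4\langle u^2\rangle\le C$.

### E. Structure factor at all scales

*Proof of Theorem 1.* In reduced units, Eq. (5) states that $\bar S(q)\asymp q^{-3}d(1/q)$ for $q\ge1$ and $\bar S(q)\asymp q^{-2}$ for $q\le1$.

**Short scales, $q\ge1$.** We pass from $D$ to the spectrum by the band argument used for Burgers turbulence [15]. It starts from

$$D(r)=\frac2L\sum_kk^2S(k)(1-\cos kr).\tag{34}$$

Note that $d(r)/r$ decreases with $r$, while $d(r)/\sqrt r$ increases. Averaging Eq. (34) over $0\le r\le2/q$ and using Eq. (33) gives, for every $q>0$,

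$$\frac1L\sum_{|k|\ge q}k^2S(k)\le Cd(1/q).\tag{35}$$

This proves the upper bound.

For the lower bound, take $q\ge1/r_0$ and $r=1/q$ in Eq. (34). By Eq. (35), the modes $|k|>\Lambda_0q$ contribute at most $C\Lambda_0^{-1/2}d(1/q)$. The modes $|k|<q/\Lambda_0$ contribute at most $C\Lambda_0^{-1}d(1/q)$, as one sees from $1-\cos kr\le k^2r^2/2$ by summing Eq. (35) over octaves.

For a large enough constant $\Lambda_0$, the remaining band therefore carries at least half of $D(1/q)\ge c\,d(1/q)$. Now fix $\Lambda=\Lambda_0/r_0$. For $1\le q\le1/r_0$, the $\Lambda$-band around $q$ contains the $\Lambda_0$-band around $1/r_0$. The lower bound thus holds for all $q\ge1$.

**Large scales, $2\pi/L\le q\le1$.** Here $L>\xi$, so $\xi=l_\tau$ and the prefactor in Eq. (5) is $T/\nu(l_\tau)$. By Sec. IV B, $\langle a\rangle\asymp\nu(l_\tau)$ and $b_{\pi/q}\le C/\nu(l_\tau)$.

Equation (18) then gives $S(k)\ge ck^{-2}$ for each of the modes $q\le|k|\le2q$, whose number is at least $cqL$. Equation (19) gives the matching upper bound on each octave that starts below $k=1$. Any part of the band above $k=1$ is covered by Eq. (35). This proves Eq. (5).

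**Width.** Summing $q\bar S(q)$ over $q=2^i\,2\pi/L$ bounds $W^2$ from above, and the first term bounds it from below. In the original units this gives $W^2\asymp L\kappa\xi^2/\nu(\xi)^2$. Since $r/\nu(r)$ is increasing, this is the first statement in Eq. (6). ∎

### F. The LM–ALM crossover function

*Proof of Theorem 2(b).* Let $\lambda\le\lambda_0$ and $D_*(r)=\rho(0)\int F_r\,dz$. By Eqs. (30) and (31), $D_*(r)\asymp d(r)$ for all $r>0$.

For fixed $z_0>0$, the region $|z|>z_0$ contributes $O(r)$ to $\int F_r\,dz$. This is $o(d(r))$ as $r+\lambda\to0$. Equations (7) and (28) therefore give

$$D(r)/D_*(r)\to1\qquad\text{as }r+\lambda\to0 .\tag{36}$$

The function $\psi'$ is square integrable. The substitution $z=\phi(u)$ shows that its Fourier transform is $\mathcal A$. Restoring $\kappa$, Plancherel's theorem gives

$$D_*(r)=2\rho(0)\int\frac{dy}{2\pi}\,\frac{\mathcal A(y)^2}{y^2}\big(1-e^{-\kappa y^2r/2}\big)=2\int\frac{dk}{2\pi}\,k^2S_*(k)(1-\cos kr).$$

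The second equality uses the Fourier transform of an exponential.

The band argument of Sec. IV E applies to $D_*$ as well. Since $k^2S_*$ decreases with $|k|$ and $k^4S_*$ increases, it gives $q^3S_*(q)\asymp d(1/q)$ pointwise.

Finally, $y^{-2}\chi(|y|)$ is smooth, compactly supported and zero at the origin. It can therefore be written as $\int_0^\infty\check\chi(s)(1-\cos ys)\,ds$ with $\check\chi$ rapidly decreasing. By Eq. (34),

$$\frac{q^2}L\sum_k\chi(|k|/q)S(k)=\frac12\int_0^\infty\check\chi(s)D(s/q)\,ds ,$$

and the analogous identity relates $S_*$ to $D_*$.

Both $D(s/q)$ and $D_*(s/q)$ are at most $C(1+s)\,d(1/q)$. By Eq. (36) and dominated convergence, the two integrals differ by $o(d(1/q))$. The one for $S_*$ is of order $d(1/q)$, which proves Eq. (9). ∎

## V. Discussion

**Explicit crossover.** For quartic elasticity, $n=2$, the oscillatory integral in Eq. (8) is an Airy function, and

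$$S_*(q)=\frac{4\pi\kappa\rho(0)}{q^2}\int_0^\infty\frac{\operatorname{Ai}^2\!\big(c_2\,y^{2/3}/(3c_4)^{1/3}\big)}{(3c_4y)^{2/3}\,\big(q^2+\kappa^2y^4/4\big)}\,dy .\tag{37}$$

For general $n$, the two limits of Eq. (8) are

$$S_*(q)\simeq\frac{\kappa\rho(0)}{q^4}\times
\begin{cases}
\displaystyle\int_{-\infty}^\infty\frac{du}{\phi'(u)}, & ql_{\rm anh}\gg1,\\[3mm]
\displaystyle\frac{(p!)^2\cos^2(\pi p/2)}{c_{2n}^{2p}\,\sin[\pi(1-2p)/4]}\Big(\frac{2q}\kappa\Big)^{1/2-p}, & ql_{\rm anh}\ll1,
\end{cases}\tag{38}$$

where $p!$ is Euler's gamma function at $1+p$. The first line follows from Plancherel's theorem. The second follows from $\mathcal A(y)\simeq2\,p!\cos(\pi p/2)(c_{2n}y)^{-p}$ as $y\to0$, with van der Corput's bound $|\mathcal A(y)|\le C(c_{2n}y)^{-p}$ justifying the limit.

These formulas replace the sharp LM–ALM matching assumed in Ref. [3]. At fixed $\kappa$, the persistence time and the system size enter only through the amplitude $\rho(0)$. The second line shows that the frozen-noise exponent of Ref. [5], equal to $17/12$ for $n=2$, also governs the moving interface.

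**The Hartree exponent.** For $L\ge l_\tau$, Theorem 1 gives an EW tension of order

$$\nu(l_\tau)=c_2\max(1,\Gamma)^{2/(3n-1)}.$$

At strong coupling this scales as $\tau^{-(n-1)/(3n-1)}$, as the closure of Ref. [3] predicts. The reason is not Gaussianity. The stiffness nearly vanishes at zeros of the stress, but the singularity $1/a\sim|\sigma|^{p-1}$ is integrable. The arithmetic and harmonic means of $a$ are therefore comparable, and one effective stiffness describes the large scales.

The square of this singularity is not integrable, so the same zeros dominate the short scales. Indeed, Eq. (7) gives

$$\lim_{r\to0}\frac{D(r)}r=\kappa\langle a^{-2}\rangle\asymp\frac{\kappa}{c_2^{2}}\Big(\frac\lambda\xi\Big)^{1/2},$$

which is much larger than $\kappa/\nu(\xi)^2$ when $\lambda\ll\xi$.

**The control parameter.** Reference [3] states its diagram in terms of $\Gamma_{2n}=c_{2n}T/(c_2^{(3n-1)/2}\sqrt\tau)$. This equals $\Gamma$ for $n=2$, the case simulated there. In general,

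$$\Gamma=\Gamma_{2n}\,(T/\sqrt\tau)^{n-2}.$$

For $n\ge3$, Theorem 1 thus shows that a fixed $\Gamma_{2n}$ is compatible both with no ALM window and with an arbitrarily wide one. The diagram must be drawn in terms of $\Gamma$, which agrees with the rescaled coupling $\lambda_{2n}$ appearing at an intermediate step of Ref. [3].

## VI. Conclusions

We have proved the LM–ALM–EW crossover diagram of the active anharmonic interface, uniformly in all physical parameters and in the system size. We have also computed its LM–ALM crossover function exactly. The proof combines stationary sum rules with the locally Brownian character of the stress, and it does not require the steady-state distribution.

The two-sided spectral results concern band averages, although the EW lower bound holds mode by mode. The amplitude $\rho(0)$ and the EW tension are determined up to factors that depend only on $n$. Their numerical values, and the precise shape of the ALM–EW crossover, remain open.

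## Appendix: Steady state and removal of the cutoff

Here the parameters are fixed, and bounds may depend on them. After its spatial mean is subtracted, the height obeys $\partial_th=\partial_x(\sigma+\beta)$. The Gaussian field $\beta$, defined in Sec. IV B, is continuous.

The operator $h\mapsto-\partial_x\phi(\partial_xh)$ is continuous, bounded, monotone and coercive on the zero-mean periodic Sobolev space $W^{1,2n}$. For each noise realization and each $L^2$ initial condition, there is thus a unique solution in $C_tL^2\cap L^{2n}_tW^{1,2n}$, and it satisfies the energy identity [16]. In particular,

$$\frac d{dt}\|h\|^2+\int u\sigma\le\frac{\|\beta\|^2}{c_2}.$$

Two solutions with the same noise approach each other in $L^2$ at a rate of at least $c_2(2\pi/L)^2$. Sending the initial time to $-\infty$ therefore gives a unique stationary solution, with $K<\infty$ and all moments of $\|h\|$ finite. Its law is invariant under translations and under $h\to-h$.

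The same bounds hold, uniformly in $N$, for the solution $h_N$ of the projected equation. The contraction also makes $h_N(\cdot,0)$ a differentiable Lipschitz functional of the past noise in an exponentially weighted norm. This justifies Eqs. (10) and (11) and the integrations by parts of Sec. III.

Let $\Pi_N$ be the Fourier projection. Stationarity of $\|h-h_N\|^2$ gives

$$\langle(\sigma-\sigma_N,\,u-u_N)\rangle=-\langle(\sigma_N+\beta,\,u-\Pi_Nu)\rangle .$$

On the product of the probability space and the ring, $\sigma_N+\beta$ is bounded in $L^{2n/(2n-1)}$, and $\Pi_Nu\to u$ in $L^{2n}$ by the M. Riesz theorem. The right side thus tends to zero. The left side dominates a positive multiple of $\langle\int|u-u_N|^{2n}\rangle$. Hence $u_N\to u$ in $L^{2n}$.

This implies the convergence of $K$, $\langle a\rangle$, $\langle u\beta\rangle$, $S(k)$, and the averages of bounded continuous functions of $u$. Since $1/a\le1/c_2$, it also implies the convergence of $b$ and $b_r$.

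By Eq. (14), $\partial_th_N$ is bounded in $L^2$, so it converges weakly to $\partial_x(\sigma+\beta)$. Lower semicontinuity of the norm gives Eq. (16), and Eq. (20) holds with $v\in L^2$. Equations (18) and (19) pass to the limit directly. For Eq. (17), the limit is taken with the smooth function $\chi$, before it is replaced by indicators.
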